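\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{Strategy-proof reallocation of identical objects and the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under strict preferences, strategy-proofness, individual rationality, and efficiency force a reallocation rule to select the core, which is the outcome of top trading cycles (TTC). We determine whether these axioms still lead to the core when objects have identical copies. They do not: for every $k\geq2$, some rule satisfying them is blocked by $k$ agents, although never by fewer, and this rule extends to all weak preferences. Group strategy-proofness restores the conclusion. Together with individual rationality and pair efficiency, it confines a rule to a refinement of the weak core. If bounded invariance is added, the axioms permit exactly those allocations that TTC produces under some tie-breaking. The added axiom is unnecessary when there are at most three types of objects, or when at most one type has copies.
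\end{abstract}

\section{Introduction}\label{sec:intro}

The central result on the object reallocation problem of Shapley and Scarf (1974) ties incentives to the core. Ma (1994) proved that, under strict preferences, a rule satisfying strategy-proofness (SP), individual rationality (IR), and Pareto efficiency (PE) must select the core allocation, which is computed by top trading cycles (TTC). Strictness fails, however, whenever objects come in identical copies, as dormitory rooms and school seats do. This paper asks what remains of Ma's theorem in such markets.

Existence is well understood. For arbitrary weak preferences, Alcalde-Unzu and Molis (2011) and Jaramillo and Manjunath (2012) constructed rules satisfying Ma's axioms. For markets with copies, Sandholtz and Tai (2026) showed that TTC with fixed tie-breaking satisfies them and is even group strategy-proof (GSP). All these rules select from the weak core: no coalition can make each of its members strictly better off using its own endowments. The converse direction has remained open. Sandholtz and Tai leave the axiomatic foundation of TTC on their domain to future work, and Klaus (2026) shows that GSP, IR, and PE do not single out TTC with fixed tie-breaking. To our knowledge, it was not known on either domain whether the axioms imply even membership in the weak core.

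We settle this question, and the answer depends on the incentive axiom. With SP it is negative on both domains. For every $k\geq2$, there is a rule satisfying SP, IR, and PE that a coalition of $k$ agents blocks, although no smaller coalition ever does (Theorem~\ref{thm:sp}). Seven agents suffice for a blocking pair.

With GSP the answer is positive for markets with copies. Every rule satisfying GSP, IR, and pair efficiency selects what we call a covered allocation (Theorem~\ref{thm:covered}). This means that the agents can be lined up so that the types an agent prefers to her assignment are used up by a self-sufficient group of agents ahead of her. Covered allocations belong to the weak core. With at most three types, or with at most one type that has copies, they are precisely the outcomes of TTC under the possible tie-breakings.

One further axiom extends this identification to every market. Bounded invariance (BI), due to Bogomolnaia and Heo (2012), says that the way an agent ranks the types below a given type does not affect who receives that type. GSP, IR, pair efficiency, and BI permit an allocation if and only if TTC produces it under some tie-breaking (Theorem~\ref{thm:ttc}). Thus these axioms do characterize TTC with copies, provided that the tie-breaking may vary with the profile. Klaus's example shows that this proviso is necessary.

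Our main proof builds on an idea of Ekici and Yenmez (2026), who show under strict preferences that rationality for pairs propagates to all coalitions. They take a minimal violation, shorten the agents' reports, and let an agent name a second choice that triggers a shorter cycle, which the rule must honor. We also pass from pairs to coalitions through a minimal violation and a trigger. Copies create a new difficulty: when one agent changes her report, another may obtain her top choice from an outsider, and the violation disappears. We overcome it with a parity argument, which shows that some combination of changes preserves the violation.

Sections~\ref{sec:model} and~\ref{sec:ttc} set out the model and TTC, and Section~\ref{sec:covered} studies covered allocations. The results are stated in Section~\ref{sec:main}, and the two positive ones are proved in Section~\ref{sec:proof}. Section~\ref{sec:summary} reviews related work and says what remains open. The Appendix contains the counterexamples, including the proof of Theorem~\ref{thm:sp}.

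\section{Model}\label{sec:model}

There is a finite set $N$ of agents, and each agent $i$ owns one object $o_i$. The objects are partitioned into \textbf{types}, and $H$ is the set of types. We write $w_i$ for the type of $o_i$ and call $i$ an \textbf{owner} of $w_i$. A type \textbf{has copies} if it has several owners.

Agents care only about types. Agent $i$ has a strict linear order $P_i$ on $H$, with weak part $R_i$, and every such order is admissible. A \textbf{profile} is a list $P=(P_i)_{i\in N}$. We describe a report by its beginning. Thus $E\succ x\succ y$ ranks the types in the set $E$ first, then $x$, then $y$, and then all other types. If a type appears twice in such a list, its second occurrence is deleted.

For $S\subseteq N$ and $\mu:N\to H$, let $w(S)$ and $\mu(S)$ be the multisets of types that the members of $S$ own and receive. An \textbf{allocation} is a map $\mu$ with $\mu(N)=w(N)$, and a \textbf{rule} $\phi$ selects an allocation at each profile. We do not record which copy an agent receives, since none of our axioms depends on it.

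Agent $i$ \textbf{envies} type $h$ at $(P,\mu)$ if $h\,P_i\,\mu(i)$. Her \textbf{envy set} $E_i(P,\mu)$, or simply $E_i$, consists of the types she envies. She is \textbf{envious} if $E_i\neq\emptyset$ and \textbf{content} otherwise. She is a \textbf{keeper} if $\mu(i)=w_i$ and a \textbf{trader} otherwise.

An allocation $\mu$ is \textbf{individually rational (IR)} at $P$ if no agent envies the type she owns. It is \textbf{Pareto efficient (PE)} if no allocation makes some agent better off and none worse off. It is \textbf{pair efficient} if no two agents envy each other's assignments. A nonempty coalition $S$ \textbf{blocks} $\mu$ if it can distribute $w(S)$ so that every member is strictly better off. The \textbf{weak core} is the set of unblocked allocations. A rule has one of these properties if every allocation it selects does.

Requiring strict gains is the natural choice here. Suppose that two owners of $a$ prefer $b$, and the only owner of $b$ prefers $a$. At any allocation, the owner of $b$ and some owner of $a$ can trade so that one gains and neither loses. The strict core is therefore empty, and the pair rationality axiom of Ekici and Yenmez (2026) cannot be met.

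A rule $\phi$ is \textbf{group strategy-proof (GSP)} if there are no profile $P$, coalition $S$, and reports $P'_S$ such that $\phi_i(P'_S,P_{-S})\,R_i\,\phi_i(P)$ for all $i\in S$, with strict preference for some $i\in S$. It is \textbf{strategy-proof (SP)} if this holds for coalitions of size one. Given the others' reports, an agent's \textbf{menu} is the set of types she can obtain through some report. A rule is SP exactly when it always gives each agent the best type in her menu.

Finally, $\phi$ satisfies \textbf{bounded invariance (BI)} if, whenever $P_i$ and $P'_i$ coincide from the top down to and including a type $h$, the same agents receive $h$ at $P$ and at $(P'_i,P_{-i})$.

\section{Top trading cycles}\label{sec:ttc}

A \textbf{tie-breaking} $\tau$ gives each agent a strict order on the objects of each type. Together with $P$, it induces strict preferences over objects, to which Gale's algorithm applies.

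\begin{description}
\item[\textsc{Top Trading Cycles with Tie-Breaking}]
\item[Step $t\geq1$:] Every agent still present points to the owner of her best object still present. The members of each resulting cycle take the objects of the agents they point to and leave. The algorithm stops when everyone has left.
\end{description}

As is well known, removing the cycles one at a time, in any order, gives the same result. Let $\varphi^\tau(P)$ be the resulting allocation of types. We call $\mu$ a \textbf{TTC allocation} at $P$ if $\mu=\varphi^\tau(P)$ for some $\tau$.

For every $\tau$, the rule $\varphi^\tau$ satisfies IR, PE, and GSP (Sandholtz and Tai, 2026). It also satisfies BI. Indeed, no agent points to a type she ranks below $h$ while an object of type $h$ remains. A change in her ranking below $h$ thus leaves the algorithm unchanged until all such objects are gone.

\section{Covered allocations}\label{sec:covered}

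Fix $P$ and $\mu$. A set $S\subseteq N$ is \textbf{balanced} if $\mu(S)=w(S)$. A \textbf{cover} of a set of types $E$ is a balanced set containing all owners of the types in $E$. By balance, a cover also contains all recipients of these types. The empty set is a cover of $E=\emptyset$.

\begin{definition}[Covered, nested]
An allocation $\mu$ is:
\begin{enumerate}
\item[(a)] \textbf{covered} at $P$ if the agents can be ordered so that, for each $i$, some cover of $E_i$ consists of agents who precede $i$.
\item[(b)] \textbf{nested} at $P$ if there are balanced sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_m=N$ such that $S_{r-1}$ is a cover of $E_i$ for every $r$ and every $i\in S_r\setminus S_{r-1}$.
\end{enumerate}
\end{definition}

The second notion describes TTC without reference to the algorithm.

\begin{proposition}\label{prop:nested}
An allocation is a TTC allocation if and only if it is nested.
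\end{proposition}

\begin{proof}
For a TTC allocation, let $S_r$ be the set of agents who leave by Step $r$. It is balanced, and an agent leaving at Step $r$ envies only types whose objects have all left earlier.

Conversely, let $\mu$ be nested. Each layer $S_r\setminus S_{r-1}$ is balanced, so its objects can be distributed among its members with each $i$ receiving an object of type $\mu(i)$. Let $\tau$ place that object first within its type for agent $i$. Once $S_{r-1}$ has left, each member of layer $r$ points to the owner of her designated object. The layer thus splits into cycles, which can be removed. Induction on $r$ gives $\varphi^\tau(P)=\mu$.
\end{proof}

\begin{proposition}\label{prop:implications}
Every TTC allocation is covered. Every covered allocation satisfies IR and PE and belongs to the weak core.
\end{proposition}

\begin{proof}
For the first claim, order the agents by layer. For the second, note that if $i$ envies a type that $j$ owns or receives, then $j$ precedes $i$. Hence there is no nonempty coalition in which every member envies a type owned or received by a member: consider the member who comes first. An agent violating IR, a blocking coalition, and the set of agents who gain in a Pareto improvement would each be such a coalition.
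\end{proof}

Neither implication can be reversed.

\begin{example}[Weak core vs covered]
Agents $1,2,3$ own $a,b,c$ and report $b\succ a$, $a\succ c\succ b$, and $a\succ c$, respectively. Assign them $b,c,a$. Only agent 2 is envious, and she envies the top choice of agent 3, who holds it. The allocation is therefore efficient and unblocked. It is not covered, because $N$ is the only nonempty balanced set.
\end{example}

\begin{example}[Covered vs TTC]\label{ex:gap}
Consider the following seven agents.
\[
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
w_i&a&b&d&a&c&b&c\\
\mu(i)&b&d&a&c&a&c&b\\
E_i&\{c\}&\emptyset&\emptyset&\emptyset&\emptyset&\{d\}&\emptyset
\end{array}
\]
The set $\{2,3,4,7\}$ is a cover of $\{d\}$, and $\{4,5,6,7\}$ is a cover of $\{c\}$. So $\mu$ is covered, with agents 6 and 1 placed last in this order. Suppose that $\mu$ were nested, and let $S$ be the last set in the chain that omits agent 1. It covers $\{c\}$, so it contains $4,5,6,7$. Since it contains 6, it also covers $\{d\}$, and so contains 2 and 3. But $N\setminus\{1\}$ is not balanced.
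\end{example}

This example has four types, three of which have copies. In simpler markets the gap closes.

\begin{proposition}\label{prop:small}
If there are at most three types, or if at most one type has copies, then every covered allocation is a TTC allocation.
\end{proposition}

\begin{proof}
Let $\mu$ be covered. We show that it is nested, which is immediate if everyone is content.

Suppose that $|H|\leq3$. The first envious agent in the order envies some type $h$, so $\{h\}$ has a cover $S_1$ of content agents. Agents outside $S_1$ own and receive only the other types, say $a$ and $b$. By IR, one of them who envies $a$ is a keeper of $b$, and one who envies $b$ is a keeper of $a$. By PE, the two kinds do not both occur. Say that nobody outside $S_1$ envies $b$, and let $Q$ be the set of agents who envy $a$. Then $\emptyset\subseteq S_1\subseteq N\setminus Q\subseteq N$ is the required chain. With two types, take $Q=\emptyset$.

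Suppose next that at most one type has copies, and represent agent $i$ by an arc from $w_i$ to $\mu(i)$. All types but at most one have a single incoming and a single outgoing arc. The arcs therefore split into simple cycles in just one way, and the balanced sets are the unions of these cycles. In particular, unions of balanced sets are balanced. Let $C_r$ be the cover used for the $r$th agent, and put $S_r=C_1\cup\dots\cup C_r$ for $r\leq|N|$ and $S_{|N|+1}=N$. A member of $S_r\setminus S_{r-1}$ is the $q$th agent for some $q<r$, so $S_{r-1}\supseteq C_q$ covers her envy set.
\end{proof}

\section{Main results}\label{sec:main}

None of the axioms in our first theorem refers to the trades that a group could make with its endowments. Jointly, they nevertheless protect every coalition.

\begin{theorem}\label{thm:covered}
A rule that satisfies GSP, IR, and pair efficiency selects a covered allocation at every profile.
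\end{theorem}

Propositions~\ref{prop:implications} and~\ref{prop:small} yield two corollaries.

\begin{corollary}\label{cor:core}
A rule that satisfies GSP, IR, and pair efficiency selects from the weak core.
\end{corollary}

\begin{corollary}\label{cor:small}
Suppose that there are at most three types, or that at most one type has copies. A GSP rule satisfies IR and pair efficiency if and only if it selects a TTC allocation at every profile.
\end{corollary}

Bounded invariance removes the restriction on the market.

\begin{theorem}\label{thm:ttc}
A rule that satisfies GSP and BI satisfies IR and pair efficiency if and only if it selects a TTC allocation at every profile. Consequently, the TTC allocations at $P$ are exactly the allocations selected at $P$ by rules with these four properties.
\end{theorem}

The tie-breaking in these statements may depend on the profile, and this cannot be avoided. Klaus (2026) gives a rule for two types that satisfies GSP, IR, and PE but differs from every $\varphi^\tau$. With two types, BI holds vacuously.

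Ma's theorem needs only SP. Our last theorem shows that this is special to strict preferences, and that no bound on the size of blocking coalitions makes up for the difference.

\begin{theorem}\label{thm:sp}
For every $k\geq2$, there are a market with $3k+1$ agents and a rule satisfying SP, IR, and PE that is never blocked by fewer than $k$ agents but is blocked by $k$ agents at some profile. This is true both in our model and on the domain of all weak orders over objects.
\end{theorem}

\section{Proofs of Theorems~\ref{thm:covered} and~\ref{thm:ttc}}\label{sec:proof}

We begin with standard consequences of GSP. Parts (a) and (b) of the first lemma go back to P\'apai (2000) and Takamiya (2001), and Klaus (2026) proves (a) on the present domain. Part (c) is a version for copies of a result of Demeulemeester and Klaus (2025).

\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
Let $\phi$ satisfy GSP.
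\begin{enumerate}
\item[(a)] If a change in one agent's report leaves her assignment unchanged, then it leaves the allocation unchanged.
\item[(b)] If $\phi(P)=\mu$ and $E_i(P',\mu)\subseteq E_i(P,\mu)$ for all $i$, then $\phi(P')=\mu$.
\item[(c)] If $\phi$ is pair efficient, then it satisfies PE.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the assignment of another agent changed, she would prefer one of the two outcomes. The two agents could then manipulate from the other one.

(b) Change the reports one at a time. Agent $i$'s menu contains $\mu(i)$ and nothing in $E_i(P,\mu)$, so $\mu(i)$ is still her best option. Now apply (a).

(c) Let $\mu=\phi(P)$, and let $\nu$ be an allocation with $\nu(i)\,R_i\,\mu(i)$ for all $i$. Fix an order on $H$, and let $Q_i$ rank $\nu(i)$ first and the other types in this order. Suppose that $\rho=\phi(Q)$ differs from $\nu$. Among the agents whose assignments differ, let $j$ hold the type $h=\rho(j)$ that is lowest in the fixed order. Another of these agents, $k$, has $\nu(k)=h$. Then $j$ and $k$ envy each other's assignments under $\rho$, a contradiction. So $\phi(Q)=\nu$. Now let $P'_i:\nu(i)\succ\mu(i)$ for all $i$. Part (b) gives both $\phi(P')=\nu$ and $\phi(P')=\mu$.
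\end{proof}

The next lemma is the tool that preserves a violation. Fix a nonempty set $U$ of agents and the reports of everyone else. Give each $i\in U$ two reports, $P_i^0$ and $P_i^1$, that begin with the same ordered list of types $F_i$. For $V\subseteq U$, let $P^V$ be the profile at which members of $V$ report $P_i^1$ and members of $U\setminus V$ report $P_i^0$. Call $V$ \textbf{rejected} if no $i\in U$ receives a type in $F_i$ at $P^V$.

\begin{lemma}[Parity Lemma]\label{lem:parity}
Let $\phi$ satisfy GSP. If $\emptyset$ is rejected, then some nonempty $V\subseteq U$ is rejected.
\end{lemma}

\begin{proof}
Fix an order on $U$. For a set $V$ that is not rejected, let $i$ be the first agent who receives a type in $F_i$ at $P^V$, and switch her report. She still receives the best type of $F_i$ in her menu. By Lemma~\ref{lem:mono}(a), the allocation is unchanged, so $i$ is again the first such agent. This pairs off the sets that are not rejected. As $2^{|U|}$ is even, the number of rejected sets is even.
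\end{proof}

We use parity first for pairs, and then to pass from pairs to all coalitions.

\begin{lemma}[Pair Lemma]\label{lem:pair}
Let $\phi$ satisfy GSP, IR, and PE. At no profile do two agents each envy the type that the other owns.
\end{lemma}

\begin{proof}
Suppose that at $\mu=\phi(P)$ agent 1 owns $a$ and envies $b$, while agent 2 owns $b$ and envies $a$. By IR, $a\neq b$. By Lemma~\ref{lem:mono}(b), we may assume that
\[
P_1:b\succ\mu(1)\succ a,\qquad P_2:a\succ\mu(2)\succ b,\qquad P_k:\mu(k)\succ w_k\quad(k\neq1,2).
\]

We may also assume that agent 1 is a keeper. To see this, apply the Parity Lemma to $U=\{1,2\}$ with $F_1=(b)$, $F_2=(a)$, the reports above, and the alternative reports $b\succ a$ and $a\succ b$. At a nonempty rejected set, both agents are still envious of these types, and by IR one of them is a keeper. Relabel if necessary and put the new profile in the form above.

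So $\mu(1)=a$. Write $y=\mu(2)$. Then $y\neq a$ because agent 2 envies $a$, and $y\neq b$ by PE. Let agent 2 report $a\succ b$ instead, and call the new allocation $\nu$. By SP and IR, $\nu(2)=b$. By IR, $\nu(1)\in\{a,b\}$, and PE excludes $a$. Let $D$ be the set of agents $k\neq1,2$ with $\nu(k)\neq\mu(k)$. By IR, each of them holds $w_k$ under $\nu$ and prefers $\mu(k)$. Feasibility gives the multiset identity
\[
\mu(D)+\{a,y\}=w(D)+\{b,b\}.
\]

Draw an arc from $w_k$ to $\mu(k)$ for each $k\in D$. By the identity, $a$ has more outgoing than incoming arcs, and $b$ is the only type with more incoming than outgoing arcs. A maximal walk from $a$ along distinct arcs therefore ends at $b$. Starting from $\nu$, give each agent $k$ on this walk the type $\mu(k)$, and give agent 2 the type $a$. This is feasible and benefits all of them, contradicting PE.
\end{proof}

\begin{lemma}[Cover Lemma]\label{lem:cover}
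Let $\phi$ satisfy GSP, IR, and PE. If some agent is envious at $(P,\phi(P))$, then the envy set of some envious agent has a cover consisting of content agents.
\end{lemma}

\begin{proof}
Call a profile \emph{bad} if the statement fails there. Suppose that bad profiles exist. Choose one, $P$, that lexicographically minimizes
\[
(\text{number of content traders},\ \text{of envious traders},\ \text{of envious keepers}).
\]
Let $\mu=\phi(P)$ and $E_i=E_i(P,\mu)$. Let $U$ be the set of envious agents, and let $K\subseteq U$ be the set of envious keepers.

\medskip\noindent\textbf{Step 1: Each $j\in K$ is the only owner of $w_j$ in $U$, and some agent $p(j)\in U$ envies $w_j$.}
Since $j$ is a keeper, $N\setminus\{j\}$ is a cover of $E_j$. As $P$ is bad, $j$ is not the only envious agent. Let $j$ move $w_j$ to the top of her report. The allocation remains $\mu$, and the new profile is not bad, by minimality. Hence, for some $i\in U\setminus\{j\}$, the set $E_i$ has a cover $S\subseteq(N\setminus U)\cup\{j\}$. The set $S\setminus\{j\}$ is balanced and consists of agents who are content at $P$, so it is not a cover of $E_i$. This forces $w_j\in E_i$. All owners of $w_j$ then lie in $S$, and we may take $p(j)=i$.

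Note that $w_{p(j)}\neq w_j$ by IR, and $w_{p(j)}\notin E_j$ by the Pair Lemma.

\medskip\noindent\textbf{Step 2: Changing the reports.}
Let each $k\notin U$ report $\mu(k)\succ w_k$. For $i\in U$, let $F_i$ list $E_i$ in some order, and define
\[
P_i^0:F_i\succ\mu(i)\succ w_i,
\qquad
P_i^1:
\begin{cases}
F_i\succ w_i&\text{if }i\notin K,\\
F_i\succ w_{p(i)}\succ w_i&\text{if }i\in K.
\end{cases}
\]
By Lemma~\ref{lem:mono}(b), $\phi(P^\emptyset)=\mu$, so $\emptyset$ is rejected. By the Parity Lemma, some nonempty $V\subseteq U$ is rejected. Let $\nu=\phi(P^V)$ and $J=V\cap K$. Each $i\in U$ still envies all of $E_i$ at $(P^V,\nu)$. Two observations describe $\nu$.
\begin{itemize}
\item \textbf{Trigger argument.} Every $j\in J$ receives $w_{p(j)}$. Otherwise she would envy $w_{p(j)}$ while $p(j)$ envies $w_j$, contrary to the Pair Lemma.
\item \textbf{Replacement argument.} Let $D$ be the set of agents outside $J$ with $\nu(k)\neq\mu(k)$. By IR, each $k\in D$ is a trader under $\mu$ and has $\nu(k)=w_k$. Moreover, $V\setminus J\subseteq D$. If an agent holds $h$ under $\mu$ but not under $\nu$, another holds $h$ under $\nu$ but not under $\mu$. Hence $h=w_k$ for some $k\in D$, or $h=w_{p(j)}$ for some $j\in J$.
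\end{itemize}

\noindent\textbf{Step 3: $P^V$ is bad, and $D\subseteq U$.}
The envious agents at $(P^V,\nu)$ are those in $U\cup D$. All other agents are content at $(P,\mu)$ and have the same assignments under $\mu$ and $\nu$. A cover by content agents at $P^V$ is therefore one at $P$ as well, so no member of $U$ has such a cover for her envy set. An agent $k\in D\setminus U$ envies $\mu(k)$. By the replacement argument, this type has an owner in $D\cup U$, so it has no cover by content agents either. Thus $P^V$ is bad. It has $|D\setminus U|$ fewer content traders than $P$, and minimality gives $D\subseteq U$.

\medskip\noindent\textbf{Step 4: $J$ is empty.}
Let $j\in J$. She holds $w_j$ under $\mu$ but not under $\nu$. By Steps 1 and 3, no member of $D$ owns $w_j$. The replacement argument then gives $j'\in J$ with $w_{p(j')}=w_j$, and Step 1 gives $p(j')=j$. So at $(P,\mu)$ every member of $J$ envies the type of some member of $J$. If $J$ is nonempty, it contains a cycle of keepers each of whom envies the next one's assignment. This contradicts PE.

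\medskip
It follows that $\emptyset\neq V\subseteq D\subseteq U$, and only the members of $D$ have new assignments. The bad profile $P^V$ has as many content traders as $P$ and fewer envious traders. This contradicts the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covered}]
By Lemma~\ref{lem:mono}(c), $\phi$ satisfies PE. Let $\mu=\phi(P)$. We build the order from the front, beginning with all content agents. Let $T\neq N$ be the set of agents placed so far. Have each $i\in T$ move $\mu(i)$ to the top of her report. By Lemma~\ref{lem:mono}(b), the allocation remains $\mu$. The content agents are now exactly those in $T$, and the other envy sets are unchanged. By the Cover Lemma, some $i\notin T$ has a cover of $E_i$ inside $T$. Place her next, and continue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ttc}]
TTC allocations satisfy IR and PE, and each is selected by a rule $\varphi^\tau$, which has all four properties. It remains to show that any rule $\phi$ with these properties selects nested allocations.

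Let $\mu$ be the allocation selected at some profile. Among the profiles at which $\phi$ selects $\mu$ and every envy set contains the original one, choose $P$ to maximize $\sum_i|E_i|$. It suffices to show that $\mu$ is nested at $P$. Two facts will be used.
\begin{itemize}
\item By Lemma~\ref{lem:mono}(b), reordering the types within the envy sets yields another maximizer.
\item At any maximizer, agent $i$'s menu is $H\setminus E_i$. For if some $h\notin E_i$ were missing from it, she could move $h$ to the top. Her assignment, and hence the allocation, would be unchanged, and her envy set would grow.
\end{itemize}
For each type $h$, let $N_h$ be the set of agents who do not envy $h$. By IR, it contains all owners of $h$.

\medskip\noindent\textbf{Step 1: The sets $N_h$ form a chain.}
Suppose that $i$ envies $h$ but not $g$, while $j$ envies $g$ but not $h$. We may assume that $P_i$ ranks $h$ first and $P_j$ ranks $g$ first. Let $P'_i:h\succ g$ and $P'_j:g\succ h$. If only $i$ changes her report, she receives $g$. If only $j$ does, she receives $h$. Agent $j$'s change lies below $g$, and agent $i$'s lies below $h$. By BI, when both change, $i$ still receives $g$ and $j$ still receives $h$. This violates pair efficiency.

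\medskip\noindent\textbf{Step 2: Each $N_h$ is balanced.}
We may assume that every $i\notin N_h$ ranks $h$ first. Let $P^*$ be obtained from $P$ by having each such agent report $h\succ w_i$. Applying BI to these agents one at a time shows that $h$ has the same recipients at $P$ and $P^*$. By IR, all agents outside $N_h$ are therefore keepers at $P^*$. It suffices to prove that $\phi_j(P^*)=\mu(j)$ for every $j\in N_h$. This is clear if $\mu(j)=h$.

Otherwise, consider the two reports
\[
Q_j:E_j\succ h,\qquad Q'_j:E_j\succ\mu(j)\succ h.
\]
Against $P_{-j}$, agent $j$ receives $h$ with $Q_j$ but not with $Q'_j$. By BI, the same is true against $P^*_{-j}$. The first fact shows that her menu against $P^*_{-j}$ contains $h$ and nothing in $E_j$. The second then shows that it contains $\mu(j)$. Hence $\phi_j(P^*)=\mu(j)$.

\medskip
List $\emptyset$, the sets $N_h$, and $N$ in increasing order as $S_0\subseteq\dots\subseteq S_m$. If $i\in S_r\setminus S_{r-1}$ envies $h$, then $N_h$ is a member of the chain that omits $i$, so $N_h\subseteq S_{r-1}$. Thus $S_{r-1}$ is a cover of $E_i$, and $\mu$ is nested.
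\end{proof}

\section{Summary and related literature}\label{sec:summary}

When objects have copies, Ma's axioms no longer imply the weak core, but their group strategy-proof counterpart does. With bounded invariance, that counterpart identifies the set of TTC allocations. Two questions remain. We do not know whether BI can be dropped from Theorem~\ref{thm:ttc} in markets outside the scope of Corollary~\ref{cor:small}, where covered allocations need not be TTC allocations (Example~\ref{ex:gap}). Nor do we characterize the smaller class of rules whose tie-breaking is the same at all profiles.

The closest papers are Sandholtz and Tai (2026), who establish the properties of the rules $\varphi^\tau$, and Klaus (2026), who shows that the characterizations of Ma (1994) and Ehlers (2014) fail on this domain. Our results describe what the axioms do imply. Ehlers characterizes TTC with fixed tie-breaking on domains that include all strict preferences, and so can use reports that distinguish between copies. Dur and \"Unver (2019) characterize a version of TTC for markets with copies by requiring respect for an exogenous priority order among the owners of each type. Our axioms involve no priorities. For unit capacities and no endowments, Pycia and \"Unver (2017) describe all GSP and efficient rules.

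For general weak preferences, rules satisfying Ma's axioms are developed further by Aziz and de Keijzer (2012), Saban and Sethuraman (2013), and Kawase (2026). Theorem~\ref{thm:sp} shows that the weak-core property of these rules is a separate requirement. GSP is no remedy on that domain, since it is incompatible with PE there (Ehlers, 2002; Ahmad, 2021). S\"onmez (1999) links SP, IR, and PE to the strict core in a general model. His conclusion concerns profiles at which the strict core is nonempty, whereas ours hold at every profile. The coalitions excluded in the proof of Proposition~\ref{prop:implications} may use assignments as well as endowments, as in the direct exclusion core of Balbuzanov and Kotowski (2019).

Our method descends from proofs for strict preferences. The trigger argument and the passage from pairs to coalitions are adapted from Ekici and Yenmez (2026), whose shortening of reports draws on Sethuraman (2016). Pair efficiency was introduced into this problem by Ekici (2024). Goel and Tamura (2026) determine the strict domains on which such characterizations hold. Their condition lets an agent rank her own object directly after the object she seeks, a report that is unavailable once the latter has copies.

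\section*{Appendix: Independence of axioms}

No axiom in Theorem~\ref{thm:covered} can be dropped. The first two examples apply to any market with at least two types. The third shows that GSP cannot be weakened to SP, and it proves Theorem~\ref{thm:sp}.

\begin{example}[GSP, \sout{IR}, pair efficiency]
A serial dictatorship satisfies GSP and PE. It violates IR when everyone top-ranks a type that the first dictator does not own.
\end{example}

\begin{example}[GSP, IR, \sout{pair efficiency}]
The rule that makes everyone a keeper satisfies GSP and IR. It is blocked whenever two owners of different types top-rank each other's types.
\end{example}

\begin{example}[SP but \sout{GSP}, IR, PE]
We construct the rule on the domain of all weak orders over objects. Here allocations and menus refer to objects, and the axioms are defined as before. Restricting the rule to preferences that rank types strictly, and are indifferent within types, gives the rule for our model.

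\medskip\noindent\textbf{Base rules.}
For each priority order $\pi$ on the agents, there is a rule $\beta^\pi$ on this domain with the following properties.
\begin{enumerate}
\item[(B1)] It satisfies SP, IR, and PE, and it selects from the weak core.
\item[(B2)] Suppose that neither of two agents has her endowment among her best objects, and that each is the highest-priority owner of a best object of the other. Then both receive best objects.
\end{enumerate}
The top cycles rules of Jaramillo and Manjunath (2012) have these properties, as does the rule of Kawase (2026). In both, (B2) holds because the two agents form a cycle at the first step.

\medskip\noindent\textbf{The market.}
There are $k$ blocks, with indices read modulo $k$. Block $r$ contains agents $a_r$ and $a'_r$, who own the two objects of type $A_r$, and agent $b_r$, who owns the only object of type $B_r$. Block 1 also contains agent $c$, who owns the only object of type $C$. Fix the following profile $P^*$, at which everyone is indifferent between copies:
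\[
P^*:\!
\left\{
\begin{aligned}
a_1&: B_1\succ A_2\succ\boxed{C}\succ A_1,\\
a_r&: B_r\succ A_{r+1}\succ\boxed{A_r}&&(r\geq2),\\
a'_r&:\boxed{B_r}\succ A_r,\\
b_r&:\boxed{A_r}\succ B_r,\\
c&:\boxed{A_1}\succ C.
\end{aligned}
\right.
\]
The boxes show the allocation $\mu^*$, in which each $a'_r$ swaps endowments with $b_r$, agent $a_1$ swaps with $c$, and the other agents keep their endowments.

Call a block \emph{special} if all its members report as in $P^*$. Let $\pi_0$ be a priority order with $a_r$ ahead of $a'_r$ for every $r$, and let $\pi_s$ be obtained from it by interchanging $a_s$ and $a'_s$. In the \emph{standard outcome} of block $r$, agents $a_r$ and $b_r$ swap endowments, and the rest of the block keep theirs.

\medskip\noindent\emph{Observation.} If block $r$ is special and $a_r$ is ahead of $a'_r$ in $\pi$, then $\beta^\pi$ gives the block its standard outcome, up to an exchange of copies between $a'_r$ and $b_r$. Indeed, by (B2), $a_r$ receives $B_r$ and $b_r$ receives a copy of $A_r$. By IR, $a'_r$ receives the other copy, and if $r=1$, agent $c$ keeps $C$.

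\medskip\noindent\textbf{The rule.}
Define $\phi$ as follows.
\begin{itemize}
\item \textbf{Case 1: At least two blocks are not special.} Apply $\beta^{\pi_0}$.
\item \textbf{Case 2: Block $s$ alone is not special.} Apply $\beta^{\pi_s}$, and exchange copies if necessary so that every other block has its standard outcome.
\item \textbf{Case 3: The profile is $P^*$.} Select $\mu^*$.
\end{itemize}

\noindent\textbf{IR, PE, and blocking.}
In Cases 1 and 2, everyone is as well off as under a base rule, so the allocation satisfies IR and PE and is unblocked. The allocation $\mu^*$ satisfies IR. In a Pareto improvement on it, the agents $a'_r$, $b_r$, and $c$ must retain their types, which they rank first. This leaves one object each of $A_2,\dots,A_k$, and $C$ for $a_1,\dots,a_k$. Agent $a_k$ must then retain $A_k$, hence $a_{k-1}$ must retain her assignment, and so on down to $a_1$. So $\mu^*$ satisfies PE.

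Only $a_1,\dots,a_k$ can gain at $\mu^*$. Among their endowments, $a_r$ prefers only that of $a_{r+1}$ to her assignment. Thus $\{a_1,\dots,a_k\}$ blocks $\mu^*$, and no other coalition does.

\medskip\noindent\textbf{SP.}
Fix an agent $i$ in block $r$ and the others' reports. If another member of her block departs from $P^*$, or if two other blocks are not special, then a single base rule determines her assignment whatever she reports. She then cannot manipulate.

In the remaining situations, a single base rule $\beta$ determines her assignment at every report other than $P^*_i$. Let $M$ be her menu under $\beta$. It suffices to show that the object she receives under $\phi$ by reporting $P_i^*$ lies in $M$ and is best in $M$ according to $P_i^*$.

Suppose first that exactly one other block is not special, so that $\beta=\beta^{\pi_0}$. Reporting $P_i^*$ gives her the standard outcome. By the observation, this is as good as what $\beta$ gives her, and hence as good as anything in $M$. It lies in $M$ by the observation if $i=a_r$, and by IR if $i$ is $a'_r$ or $c$. If $i=b_r$, then by (B2) she obtains it under $\beta$ by reporting it as her only best object.

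Suppose finally that all other blocks are special, so that $\beta=\beta^{\pi_r}$ and reporting $P_i^*$ gives her $\mu^*(i)$. By the observation, $M$ contains no object of another block.
\begin{itemize}
\item If $i$ is $a'_r$ or $b_r$, then $\mu^*(i)$ is among her best objects. By (B2), she obtains it under $\beta$ by reporting it as her only best object.
\item If $i$ is $a_r$ or $c$, then by (B2), whatever she reports, $\beta$ gives $B_r$ to $a'_r$ and a copy of $A_r$ to $b_r$. So $M$ contains nothing that she prefers to $\mu^*(i)$ under $P^*_i$. For $i=a_r$ with $r\geq2$, the object $\mu^*(i)$ is her endowment, which lies in $M$ by IR.

For $i\in\{a_1,c\}$, let her rank $\mu^*(i)$ alone in first place and her endowment alone in second place. Suppose that $\beta$ does not give her $\mu^*(i)$. By IR, $c$ then holds $C$, while $a_1$ and $b_1$ hold the two copies of $A_1$. Giving these three agents their $\mu^*$-assignments is a Pareto improvement, contradicting (B1). So $\mu^*(i)\in M$.
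\end{itemize}
Hence $\phi$ satisfies SP, and Theorem~\ref{thm:sp} is proved.
\end{example}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahmad, G. (2021). Group incentive compatibility in the housing market problem with weak preferences. \emph{Games and Economic Behavior} 126.

Alcalde-Unzu, J. and E. Molis (2011). Exchange of indivisible goods and indifferences: The top trading absorbing sets mechanisms. \emph{Games and Economic Behavior} 73.

Aziz, H. and B. de Keijzer (2012). Housing markets with indifferences: A tale of two mechanisms. \emph{Proceedings of AAAI}.

Balbuzanov, I. and M. H. Kotowski (2019). Endowments, exclusion, and exchange. \emph{Econometrica} 87.

Bogomolnaia, A. and E. J. Heo (2012). Probabilistic assignment of objects: Characterizing the serial rule. \emph{Journal of Economic Theory} 147.

Demeulemeester, T. and B. Klaus (2025). Pairwise efficiency and monotonicity imply Pareto efficiency in (probabilistic) object allocation. arXiv:2508.05340.

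Dur, U. M. and M. U. \"Unver (2019). Two-sided matching via balanced exchange. \emph{Journal of Political Economy} 127.

Ehlers, L. (2002). Coalitional strategy-proof house allocation. \emph{Journal of Economic Theory} 105.

Ehlers, L. (2014). Top trading with fixed tie-breaking in markets with indivisible goods. \emph{Journal of Economic Theory} 151.

Ekici, \"O. (2024). Pair-efficient reallocation of indivisible objects. \emph{Theoretical Economics} 19.

Ekici, \"O. and M. B. Yenmez (2026). Minimally rational reallocation of objects. arXiv:2609.28174.

Goel, S. and Y. Tamura (2026). TTC domains. arXiv:2501.15422.

Jaramillo, P. and V. Manjunath (2012). The difference indifference makes in strategy-proof allocation of objects. \emph{Journal of Economic Theory} 147.

Kawase, Y. (2026). Top trading cycles with indifferences under matroid constraints. arXiv:2609.32337.

Klaus, B. (2026). On the difficulty of characterizing top trading cycles with identical houses. arXiv:2611.03251.

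Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \emph{International Journal of Game Theory} 23.

P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68.

Pycia, M. and M. U. \"Unver (2017). Incentive compatible allocation and exchange of discrete resources. \emph{Theoretical Economics} 12.

Saban, D. and J. Sethuraman (2013). House allocation with indifferences: A generalization and a unified view. \emph{Proceedings of ACM EC}.

Sandholtz, W. and A. Tai (2026). Shapley--Scarf markets with objective indifferences. arXiv:2503.18144.

Sethuraman, J. (2016). An alternative proof of a characterization of the TTC mechanism. \emph{Operations Research Letters} 44.

Shapley, L. and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1.

S\"onmez, T. (1999). Strategy-proofness and essentially single-valued cores. \emph{Econometrica} 67.

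Takamiya, K. (2001). Coalition strategy-proofness and monotonicity in Shapley--Scarf housing markets. \emph{Mathematical Social Sciences} 41.

\endgroup
\end{document}
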